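\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Square roots and continuity of spectral radius]{Square roots and continuity of spectral radius on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{46L05}
\keywords{Spectral radius, nilpotent elements, type I $C^*$-algebras, square-zero elements}

\begin{abstract}
We give a short proof, directly from the definition, that type I $C^*$-algebras are exactly those on which the spectral radius is continuous, and exactly those in which all limits of nilpotents are quasinilpotent. These results are due to T.~Shulman and, in one direction, to V.~Shulman and Yu.~Turovskii. The main tool is an affine map which halves distances and takes the square root of the spectral radius.
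\end{abstract}

\maketitle

\section{Introduction}

The spectral radius $\rho(a)=\inf_k\|a^k\|^{1/k}$ is an infimum of continuous functions, so it is upper semicontinuous on every Banach algebra. Kakutani showed that it need not be continuous, by finding a weighted shift of positive spectral radius which is a limit of nilpotent operators (\cite{Halmos}, Solution 104). For $C^*$-algebras it is known precisely when continuity holds. Sufficiency in the following theorem is due to V.~Shulman and Yu.~Turovskii (\cite{ST}, Cor.~9.18), and necessity to T.~Shulman \cite{Shulman}.

\medskip

{\bf Theorem A.} {\it A $C^*$-algebra has continuous spectral radius if and only if it is type I.}

\medskip

Limits of nilpotents in particular classes of $C^*$-algebras were studied by Skoufranis \cite{Skoufranis}. Necessity in Theorem A was obtained in \cite{Shulman} by showing that Kakutani's phenomenon occurs in every non-type I algebra.

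\medskip

{\bf Theorem B.} {\it A $C^*$-algebra contains a limit of nilpotents with positive spectral radius if and only if it is not type I.}

\medskip

The proof in \cite{Shulman} has four ingredients. The Glimm--Sakai theorem (\cite{Glimm}, \cite{Sakai}) exhibits the CAR algebra as a subquotient. Kakutani's estimate for products of weights gives an example there. Projectivity of AF-telescopes \cite{LP} lifts the example. The type I case is quoted from \cite{ST}, where it comes out of the theory of topological radicals.

In this note we prove both theorems, in both directions and for arbitrary $C^*$-algebras, using none of the four. For non-type I algebras the idea is contained in the identity
$$\begin{pmatrix}0& b/2\\ 2&0\end{pmatrix}^2=\begin{pmatrix}b&0\\0&b\end{pmatrix}.$$
Passing from $b$ to the matrix being squared halves distances, preserves nilpotency, and preserves the condition $\rho=1$. Iteration therefore brings nilpotents and elements of spectral radius $1$ to a common limit. Each step needs just one square-zero element, which functional calculus provides. For type I algebras, Zorn's lemma reduces the problem to an isolated point in the spectrum of a single operator.

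The element we construct is a form of Kakutani's shift, and in the CAR algebra the construction recovers the example of \cite{Shulman} (Remark \ref{Kakutani}). What is gained by the recursive description is that nothing has to be lifted and no products of weights have to be estimated. Lemma \ref{halving} is a standard ``halving'' argument, a weak form of the inductive step in \cite{Glimm}. The idea of passing to primitive quotients in the type I case is already present in \cite{ST}.

\section{Preliminaries}

\subsection{Irreducible representations}
As in \cite{Shulman}, we call a $C^*$-algebra $\mathcal A$ {\it type I} if the range of each of its irreducible representations $(\pi,H)$ contains the algebra $K(H)$ of compact operators. No other description of this class will be used. We need two textbook facts.

\medskip

(F1) {\it If $(\pi,H)$ is irreducible and $\pi(\mathcal A)$ contains a non-zero compact operator, then $K(H)\subseteq\pi(\mathcal A)$} (\cite{Murphy}, Th.~2.4.9).

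\medskip

(F2) {\it A non-invertible element $c$ of a unital $C^*$-algebra stays non-invertible in some irreducible representation.}

Indeed, one of $c^*c$, $cc^*$ is not invertible, so some pure state vanishes on it. Take the GNS representation of this state.

\subsection{Isolated points of the spectrum}
We write $\sigma(T)$ for the spectrum of $T$. An operator in $B(H)$ is {\it Fredholm} if it is invertible modulo $K(H)$; this is automatic when $\dim H<\infty$. The next two facts are also classical.

\medskip

(F3) {\it If $\lambda$ is a boundary point of $\sigma(T)$ and $T-\lambda$ is Fredholm, then $\lambda$ is isolated in $\sigma(T)$} (\cite{Conway}, Section XI.6).

Indeed, the dimensions of the kernel and cokernel of $T-z$ are constant on a punctured disc around $\lambda$, and this disc contains points outside $\sigma(T)$.

\medskip

(F4) {\it If $\lambda$ is an isolated point of $\sigma(T)$ and $T_n\to T$, then the distance from $\lambda$ to $\sigma(T_n)$ tends to $0$} (Newburgh \cite{Newburgh}).

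Indeed, let $\Delta$ be any closed disc centered at $\lambda$ with $\Delta\cap\sigma(T)=\{\lambda\}$. There is $M$ such that $\|(T_n-z)^{-1}\|\le M$ on $\partial\Delta$ and $\|T-T_n\|<1/M$ for all large $n$. If $\sigma(T_n)$ missed $\Delta$ for such an $n$, the maximum principle would give $\|(T_n-\lambda)^{-1}\|\le M$, and $T-\lambda$ would be invertible.

\section{Proof of Theorems A and B}

A $C^*$-subalgebra $\mathcal D\subseteq\mathcal A$ is {\it hereditary} if $\mathcal D\mathcal A\mathcal D\subseteq\mathcal D$. With each $x\in\mathcal A$ we associate the hereditary $C^*$-subalgebra
$$\mathcal D(x)=\{b\in\mathcal A\;|\; x^*xb=b=bx^*x\}$$
and the map
$$\Phi_x:\mathcal D(x)\to\mathcal A,\qquad \Phi_x(b)=2x+\tfrac12\, bx^*.$$

\begin{lemma}\label{root} Let $\|x\|\le1$ and $x^2=0$. Then for all $b,b'\in\mathcal D(x)$
$$\|\Phi_x(b)-\Phi_x(b')\|\le\tfrac12\|b-b'\|,\qquad \rho(\Phi_x(b))=\rho(b)^{1/2},$$
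and $\Phi_x(b)$ is nilpotent whenever $b$ is.
\end{lemma}

\begin{proof} The inequality is clear. Since $x^*b=x^*x^*xb=0$ and $bx=bx^*xx=0$, we have $\Phi_x(b)^2=b+xbx^*$, and then
$$\Phi_x(b)^{2k}=b^k+xb^kx^*,\qquad k\ge1.$$
In particular $\Phi_x(b)^{2k}x^*x=b^k$. Hence
$$\|b^k\|\le\|\Phi_x(b)^{2k}\|\le2\|b^k\|,$$
which gives the other two assertions.
\end{proof}

The next lemma allows us to apply Lemma \ref{root} infinitely many times.

\begin{lemma}\label{halving} Let $(\pi,H)$ be an irreducible representation of $\mathcal A$ with $K(H)\not\subseteq\pi(\mathcal A)$, and let $\mathcal D$ be a hereditary $C^*$-subalgebra with $\pi(\mathcal D)\ne0$. Then there is $x\in\mathcal D$ such that
$$\|x\|\le1,\qquad x^2=0,\qquad \mathcal D(x)\subseteq\mathcal D,\qquad \pi(\mathcal D(x))\neq0.$$
\end{lemma}

\begin{proof} Suppose that $\pi(\mathcal D)$ is one-dimensional. Then it is spanned by a projection $p$, and $p\pi(\mathcal A)p\subseteq\mathbb Cp$. A non-zero vector $\xi\in pH$ is cyclic for $\pi$, so $pH=\overline{p\pi(\mathcal A)p\xi}=\mathbb C\xi$. This contradicts (F1).

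Thus the self-adjoint part of $\pi(\mathcal D)$ has real dimension at least $2$, and remains connected when $0$ is removed. The positive and negative cones are closed and meet only at $0$, so they do not cover it. Hence there is a self-adjoint $h\in\mathcal D$ whose positive and negative parts satisfy $\pi(h_+)\neq0$ and $\pi(h_-)\ne0$. Since $\pi(\mathcal A)\pi(h_-)H$ is dense in $H$, there is $y\in h_+\mathcal Ah_-\subseteq\mathcal D$ with $\pi(y)\ne0$. We have $y^2=0$, and after scaling $\|\pi(y)\|>1$.

Let $|y|=(y^*y)^{1/2}$ and $g(t)=1/\max(t,1)$, and put
$$x=y\,g(|y|)\in C^*(y)\subseteq\mathcal D.$$
From $y^2=0$ we get $|y|y=0$, so $g(|y|)y=y$ and $x^2=y^2g(|y|)=0$. Next, $x^*x=\min(|y|,1)^2$. Therefore $\|x\|\le1$ and $(|y|-1)_+\in\mathcal D(x)$. The last element is not in $\ker\pi$, because $\|\pi(y)\|>1$. Finally, $\mathcal D(x)\subseteq x^*x\mathcal Ax^*x\subseteq\mathcal D$.
\end{proof}

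We now turn to type I algebras.

\begin{proposition}\label{typeI} If $\mathcal A$ is type I and $a_n\to a$ in $\mathcal A$, then $\rho(a_n)\to\rho(a)$.
\end{proposition}

\begin{proof} Adjoining a unit preserves $\rho$ and adds only a one-dimensional irreducible representation, so we may assume that $\mathcal A$ is unital. Choose $\lambda\in\sigma(a)$ with $|\lambda|=\rho(a)$, and let $c=a-\lambda$.

Consider the closed ideals modulo which $c$ is not invertible; $0$ is one of them. The closure of the union of a chain of such ideals is again such an ideal. For if $bc-1$ and $cb-1$ belonged to this closure, both would be at distance less than $1$ from some member of the chain, and modulo that member $bc$, $cb$, and hence $c$, would be invertible. By Zorn's lemma there is a maximal such ideal $I$.

By (F2), applied to $\mathcal A/I$, there is an irreducible representation $(\pi,H)$ of $\mathcal A$ such that $\pi(I)=0$ and $\pi(c)$ is not invertible. Since $\mathcal A$ is type I, the closed ideal $\pi^{-1}(K(H))$ is strictly larger than $I$, so $c$ is invertible modulo it. Thus $\pi(a)-\lambda$ is Fredholm.

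Now $\lambda\in\sigma(\pi(a))\subseteq\sigma(a)$ and $|\lambda|=\rho(a)$, so $\lambda$ is a boundary point of $\sigma(\pi(a))$. By (F3) it is isolated, and (F4) gives
$$\liminf_n\rho(a_n)\ge\liminf_n\rho(\pi(a_n))\ge|\lambda|=\rho(a).$$
Upper semicontinuity completes the proof.
\end{proof}

\medskip

{\it Proof of Theorem B.} By Proposition \ref{typeI}, a limit of nilpotents in a type I algebra has spectral radius $0$.

Let $\mathcal A$ be non-type I, and fix an irreducible representation $(\pi,H)$ with $K(H)\not\subseteq\pi(\mathcal A)$. Starting from $\mathcal D_0=\mathcal A$, Lemma \ref{halving} gives inductively square-zero contractions $x_n\in\mathcal D_{n-1}$ such that the algebras $\mathcal D_n=\mathcal D(x_n)$ satisfy $\mathcal D_n\subseteq\mathcal D_{n-1}$ and $\pi(\mathcal D_n)\ne0$. Since $\Phi_{x_n}$ maps $\mathcal D_n$ into $\mathcal D_{n-1}$, we can define
$$F_n=\Phi_{x_1}\circ\dots\circ\Phi_{x_n}:\mathcal D_n\to\mathcal A.$$
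Choose a positive element $d_n\in\mathcal D_n$ of norm $1$, and put
$$a_n=F_n(0),\qquad b_n=F_n(d_n).$$
By Lemma \ref{root}, $a_n$ is nilpotent, $\rho(b_n)=1$, and $F_n$ is Lipschitz with constant $2^{-n}$. As $a_{n+1}=F_n(2x_{n+1})$, we obtain
$$\|a_{n+1}-a_n\|\le2^{1-n},\qquad\|b_n-a_n\|\le2^{-n}.$$
So the sequences $a_n$ and $b_n$ converge to the same element $a$. It is a limit of nilpotents, and $\rho(a)\ge\limsup_n\rho(b_n)=1$ by upper semicontinuity. \qed

\bigskip

{\it Proof of Theorem A.} On a type I algebra $\rho$ is continuous by Proposition \ref{typeI}. On any other $C^*$-algebra it is discontinuous at the element $a$ just constructed. \qed

\medskip

\begin{remark}\label{Kakutani} Unwinding the recursion gives
$$\tfrac12\,a=x_1+\tfrac12\,x_2x_1^*+\tfrac14\,x_3x_2^*x_1^*+\cdots.$$
In the CAR algebra $M_2\otimes M_2\otimes\cdots$ one can take $x_n=e_{11}^{\otimes(n-1)}\otimes e_{21}\otimes1\otimes\cdots$, where $e_{ij}$ are the matrix units. Then $\frac12a_n$ is the $2^n\times2^n$ shift with Kakutani's weights $1,\frac12,1,\frac14,1,\frac12,1,\dots$, which is the matrix $A_n$ of \cite{Shulman}.
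\end{remark}

\end{document}
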